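\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Des}{Des}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The $q$-Dyson theorem for circular arcs]{The $q$-Dyson theorem for circular arcs and its cohomological form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Place $x_1,\dots,x_n$ on a circle and pair each $x_i$ with the variables along an arc that starts at $x_i$. If all the arcs consist of full turns, the resulting product is the $q$-Dyson product. We evaluate its constant term for arcs of arbitrary lengths. The answer is a $q$-shifted factorial times the generating function of the $P$-partitions of an explicit poset, and every finite poset occurs. As special cases we obtain a $q$-Dyson product formula for every juggling pattern, and a multi-component Baker--Forrester formula with independent exponents. We then lift these identities, including the Zeilberger--Bressoud theorem with unequal parameters, to a vanishing theorem in Lie algebra cohomology.
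\end{abstract}

\maketitle

\section{Introduction}\label{sec-intr}

Let $a=(a_1,\dots,a_n)$ be a sequence of nonnegative integers with sum $|a|$, write $(z)_k:=(1-z)(1-zq)\cdots(1-zq^{k-1})$, and put
\[
\Delta_a:=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}.
\]
Andrews \cite{andrews} conjectured in 1975 that the constant term of $\Delta_a$ in $x=(x_1,\dots,x_n)$ is
\begin{equation}\label{q-Dyson}
\CT_x\Delta_a=\frac{(q)_{|a|}}{(q)_{a_1}\cdots(q)_{a_n}}.
\end{equation}
The case $q=1$ goes back to Dyson \cite{dyson}. The conjecture was settled by Zeilberger and Bressoud \cite{ZB}, and other proofs are due to Gessel and Xin \cite{GX}, K\'arolyi and Nagy \cite{KN}, and Cai \cite{cai}.

For $a_1=\cdots=a_n$ the identity is well understood. It is a case of Macdonald's constant term identities \cite{mac82}. Hanlon \cite{hanlon} read these as Euler characteristics of Lie algebra cohomology, and the cohomology was determined by Fishel, Grojnowski and Teleman \cite{FGT}; see also Slofstra \cite{slofstra}. None of this explains why the $a_i$ may be chosen independently, and much of the later work on \eqref{q-Dyson} looks for a larger structure in which they remain free. In one direction, Kadell \cite{kadell} proposed an orthogonality relation. It was proved by K\'arolyi, Lascoux and Warnaar \cite{KLW}, and further relations of this kind were found by Cai \cite{cai}, Zhou \cite{zhou}, and Huang, Jiang and Zhou \cite{HJZ1}. In another direction, Bressoud and Goulden \cite{BG} and the authors of \cite{KLW} altered the last factor of each $(qx_j/x_i)_{a_j}$, leaving the factors $(x_i/x_j)_{a_i}$ unchanged. Any one fixed perturbation of $\Delta_a$ can also be handled by an algorithm of Ekhad and Zeilberger \cite{EZ}.

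In this paper we show that \eqref{q-Dyson} belongs to a much larger family of identities, and that the whole family has a cohomological explanation. Define $x_j$ for all $j\in\Z$ by $x_{j+n}=x_j/q$. An \emph{arc function} is a map $f:\Z\to\Z$ with $f(i+n)=f(i)+n$ and $f(i)>i$ for all $i$. We study
\begin{equation}\label{d-D}
D_f:=\prod_{i=1}^n\ \prod_{i<j<f(i)}(1-x_i/x_j).
\end{equation}
If we write $f(i)=i+na_i+k_i$ with $a_i\geq 0$ and $1\leq k_i\leq n$, then
\begin{equation}\label{e-Dysonform}
D_f=(q)_{a_1}\cdots(q)_{a_n}\,\Delta_a\prod_{i=1}^n\prod_{d=1}^{k_i-1}\big(1-q^{a_i}x_i/x_{i+d}\big).
\end{equation}
Thus \eqref{q-Dyson} concerns the case $k_1=\cdots=k_n=1$.

For $S\subseteq[n]:=\{1,\dots,n\}$ and $j\in\Z$, let
\[
c_S(j):=\#\{i\in S+n\Z\mid i\leq j<f(i)\},\qquad b(S):=\max_j c_S(j),\qquad A:=b([n]).
\]
So $A$ is the largest number of arcs $[i,f(i))$ through one point. Call $S$ \emph{saturated} if $c_S(j)=b(S)$ for every $j\in[n]\setminus S$. We shall see in Section~\ref{sec-park} that $[n]$ splits into blocks, forming a poset $P_f$, such that the saturated sets are the unions of the order ideals of $P_f$. Each block $C$ has a positive integer weight $b_C$, and $b(S)=\sum_{C\subseteq S}b_C$ for saturated $S$. Increasing $a_i$ by one adds $1$ to all values of $c_S$ when $i\in S$. Hence $P_f$ depends only on $k_1,\dots,k_n$, and the $a_i$ enter only through the weights. Our main result is the following.

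\begin{thm}\label{thm-1}
For every arc function $f$,
\begin{equation}\label{e-main}
\CT_x D_f=(q)_A\sum_{m}\prod_{C\in P_f}q^{b_Cm_C},
\end{equation}
where the sum is over all weakly order-reversing maps $m:P_f\to\{0,1,2,\dots\}$.
\end{thm}

By Stanley's theory of $P$-partitions \cite[Section 3.15]{EC1}, the right-hand side is a finite sum. Label the blocks $1,\dots,r$ in an order-preserving way. For a linear extension $\sigma=\sigma_1\cdots\sigma_r$ of $P_f$, put $B_k:=b_{\sigma_1}+\cdots+b_{\sigma_k}$ and $\Des(\sigma):=\{k\mid\sigma_k>\sigma_{k+1}\}$. Then
\begin{equation}\label{e-finite}
\CT_x D_f=(q)_A\sum_{\sigma}\frac{\prod_{k\in\Des(\sigma)}q^{B_k}}{(1-q^{B_1})\cdots(1-q^{B_r})}.
\end{equation}

The bijective arc functions are the juggling patterns of \cite{BEGW}, and $A$ is then the number of balls. For these the sum collapses to a product.

\begin{cor}\label{cor-1}
Let $f$ be a bijective arc function. For each cycle $C$ of the permutation of $[n]$ induced by $f$ modulo $n$, let $b_C=\frac1n\sum_{i\in C}(f(i)-i)$. Then $A=\sum_Cb_C$ and
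\begin{equation}\label{e-juggle}
\CT_x D_f=\frac{(q)_A}{\prod_C(1-q^{b_C})}.
\end{equation}
\end{cor}

The right-hand side of \eqref{e-juggle} is the graded trace, on the coinvariant algebra of $\mathfrak{S}_A$, of a permutation with cycle lengths $b_C$. The translations $f(i)=i+na_i$ give \eqref{q-Dyson} for positive $a_i$. Taking instead $k_1=\cdots=k_n=k$ and $g=\gcd(n,k)$, we find
\begin{equation}\label{e-shift}
\CT_x\,\Delta_a\prod_{i=1}^n\prod_{d=1}^{k-1}\big(1-q^{a_i}x_i/x_{i+d}\big)
=\frac{(q)_{|a|+k}}{(q)_{a_1}\cdots(q)_{a_n}}\prod_{s=1}^{g}\frac{1}{1-q^{k/g+a_s+a_{s+g}+\cdots+a_{s+n-g}}}.
\end{equation}
The case $k=1$ is again \eqref{q-Dyson}. Further cases of Theorem~\ref{thm-1}, given in Section~\ref{sec-ex}, include identities of Bressoud and Goulden and a version of the multi-component constant term of Baker and Forrester \cite{BF} with $n$ independent exponents.

To state the cohomological form, let $V=\C[z,z^{-1}]^n$, with $\C$-basis $e_j$ ($j\in\Z$) such that $ze_j=e_{j+n}$. Let $V_p$ be the span of the $e_j$ with $j\geq p$. Let $\fn$ be the Lie algebra of traceless $\C[z,z^{-1}]$-linear maps $X:V\to V$ with $XV_p\subseteq V_{p+1}$ for all $p$. This is the positive part of the loop algebra of $\mathfrak{sl}_n$. It acts on the ring
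\[
R_f:=\C\big[\xi^{(i)}_j\mid i\in[n],\ j\geq f(i)\big]
\]
of polynomial functions of $(v_1,\dots,v_n)\in V_{f(1)}\times\cdots\times V_{f(n)}$, where $\xi^{(i)}_j$ is the coefficient of $e_j$ in $v_i$. Give $e_j$ the weight $x_j$, which grades $\fn$, and give $\xi^{(i)}_j$ the weight $t_ix_i/x_j$, where $t_1,\dots,t_n$ are new indeterminates. Let $H^k_f$ be the part of $H^k(\fn,R_f)$ whose weights are monomials in $q,t_1,\dots,t_n$ alone. At $t_1=\cdots=t_n=1$ the graded Euler characteristic of $H^*_f$ is $\CT_xD_f/(q)_\infty$.

For $m=(m_1,\dots,m_n)$ with nonnegative entries, put $S_l(m):=\{i\mid m_i\geq l\}$. Call $m$ \emph{admissible} if $S_l(m)$ is saturated for all $l\geq1$, and put $b(m):=\sum_{l\geq1}b(S_l(m))$.

\begin{thm}\label{thm-2}
For every arc function $f$ we have $H^k_f=0$ for $k>0$. The ring of invariants $H^0_f$ has Hilbert series
\begin{equation}\label{e-hilb}
\sum_{m\ \mathrm{admissible}}\frac{q^{b(m)}\,t_1^{m_1}\cdots t_n^{m_n}}{(q)_{\min m}}.
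\end{equation}
If $f$ is bijective, then $H^0_f$ is the polynomial ring freely generated by the products $\prod_{i\in C}\xi^{(i)}_{f(i)}$, one for each cycle $C$, and the coefficients of $z^{A+1},z^{A+2},\dots$ in $\det(v_1,\dots,v_n)$.
\end{thm}

Increasing $a_i$ by one changes $R_f$ only by the regrading $t_i\mapsto qt_i$. So the $a_i$ are independent because $R_f$ has $n$ independent gradings, and the numerator of \eqref{q-Dyson} comes from the coefficients of a single determinant. Theorem~\ref{thm-2} is in the spirit of \cite{FGT}, but its coefficient module is not built from the adjoint representation. It neither uses nor implies the strong Macdonald theorem for truncated current algebras.

Our proofs build on the method of Cai \cite{cai} and Zhou \cite{zhou}, who use a splitting formula to remove one variable at a time from a constant term involving complete symmetric functions. We apply such a recursion not to $D_f$ but to an infinite product that does not depend on $f$, and we recover $\CT_xD_f$ as a sum of diagonal coefficients. This was suggested by the Cauchy kernel of Mimachi and Noumi \cite{MN} at $t=0$, studied by Feigin, Makedonskyi and Orr \cite{FMO}, although no result of those papers is needed. The variables are removed in an order governed by parking on a circle \cite{KW,riordan}.

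Section~\ref{sec-not} fixes notation, and Section~\ref{sec-park} describes the saturated sets. The splitting formula and the recursion are in Section~\ref{sec-split}. Theorems~\ref{thm-1} and~\ref{thm-2} are proved in Sections~\ref{sec-proof} and~\ref{sec-coh}, and Section~\ref{sec-ex} contains examples.

\section{Basic notation}\label{sec-not}

We write $\N=\{0,1,2,\dots\}$, and $\chi(\mathcal P)$ is $1$ or $0$ according as $\mathcal P$ is true or false. For $j\in\Z$, let $\bar j$ be the element of $[n]$ congruent to $j$. All congruences are modulo $n$. For $I\subseteq[n]$ put $\wt I:=I+n\Z$.

Set $u_j:=1/x_j$, so that $u_{j+n}=qu_j$. The \emph{height} of a monomial is
\[
\hgt\big(q^du_1^{v_1}\cdots u_n^{v_n}\big):=nd+v_1+2v_2+\cdots+nv_n .
\]
Thus $\hgt(u_j)=j$ for all $j\in\Z$, and $x_iu_j$ has positive height when $i<j$. A \emph{series} is a formal integer combination of such monomials in which only finitely many terms lie below any given height. Series form a ring, and $\CT$ keeps the terms that are powers of $q$. A series is \emph{regular} if it has no negative powers of $u_1,\dots,u_n$.

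For nonempty $I\subseteq[n]$ and $p\in\Z$, define the alphabet $L^I_p$ and the series $\mu_I$ by
\[
L^I_p:=\{u_j\mid j\in\wt I,\ j\geq p\},\qquad
\mu_I:=\prod_{i\in I}\ \prod_{j\in\wt I,\ j>i}(1-x_iu_j).
\]
We call the inner product the $i$th \emph{row} of $\mu_I$. It is unchanged if $i$ is replaced by $i+n$. For $I=[n]$ we write $L_p$ and $\mu$. The complete symmetric function $h_M(L^I_p)$ is the sum of all monomials of degree $M$ in the letters of $L^I_p$, and it is a regular series. If $I=\{\bar p\}$ has one element, then
\begin{equation}\label{e-one}
\mu_I=(q)_\infty\qquad\text{and}\qquad h_M(L^I_p)=\frac{u_p^M}{(q)_M}.
\end{equation}

\section{Saturated sets and parking}\label{sec-park}

Regard each $i\in\Z$ as a car with preferred spot $f(i)$. Given $S\subseteq[n]$ and an ordering of $S$, let the cars of $S$ park one after another. Car $i$ takes the smallest free spot $\pi(i)\geq f(i)$, and at the same moment each car $i+rn$ takes the spot $\pi(i)+rn$. This defines an injection $\pi:\wt S\to\Z$, which depends on the ordering.

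\begin{lem}\label{lem-park}
Fix any ordering of $S$. Then $S$ is saturated if and only if $\pi(\wt S)=\wt S$. In that case
\begin{equation}\label{e-b}
\sum_{i\in S}(\pi(i)-i)=n\,b(S).
\end{equation}
\end{lem}

\begin{proof}
We may assume $S\neq\emptyset$. Suppose that $\pi(\wt S)=\wt S$, and let
\[
o(j):=\#\{i\in\wt S\mid f(i)\leq j<\pi(i)\}
\]
be the number of cars that drive past the spot $j$. Then
\[
c_S(j)+o(j)=\#\{i\in\wt S\mid i\leq j<\pi(i)\}.
\]
In passing from $j-1$ to $j$ this number changes by $\chi(j\in\wt S)-\chi(j\in\pi(\wt S))=0$. Hence it is constant, and summing over a period shows that it equals $\frac1n\sum_{i\in S}(\pi(i)-i)$. No car drives past a free spot. So $o(j)=0$ if $j\notin\wt S$, and also if $j$ is the spot taken by the last car. Therefore the constant is $b(S)$, and $c_S(j)=b(S)$ for $j\notin\wt S$.

Conversely, suppose that some car parks outside $\wt S$. Let $i$ be the first such car, and put $j=\pi(i)$. Let $j'$ be the largest spot smaller than $j$ that is free just before $i$ moves; it exists because $j-n$ is free. The spots strictly between $j'$ and $j$ are held by earlier cars, so they lie in $\wt S$. None of these cars, nor $i$, drove past $j'$. Hence at least $j-j'$ cars of $\wt S$ prefer a spot in the interval $(j',j]$, whereas this interval contains only $j-j'-1$ elements of $\wt S$. It follows that
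\[
c_S(j)-c_S(j')=\#\big(\wt S\cap(j',j]\big)-\#\{l\in\wt S\mid j'<f(l)\leq j\}<0 .
\]
Since $j\notin\wt S$, the set $S$ is not saturated.
\end{proof}

\begin{lem}\label{lem-lattice}
If $S$ and $T$ are saturated, then so are $S\cap T$ and $S\cup T$, and
\[
b(S\cup T)+b(S\cap T)=b(S)+b(T).
\]
\end{lem}

\begin{proof}
Park the cars of $S\cap T$ first. This can be continued to a parking of $S$, and also to a parking of $T$. By Lemma~\ref{lem-park} these cars park in $\wt S\cap\wt T$, so they fill it. Next park the cars of $S\setminus T$, which fill the rest of $\wt S$, and finally those of $T\setminus S$. If $S\setminus T$ were absent, the cars of $T\setminus S$ would visit only spots in $\wt T$. So they park in the same spots whether or not $S\setminus T$ is present. Hence $\wt S\cup\wt T$ is filled, and \eqref{e-b} gives $b(S\cup T)-b(S)=b(T)-b(S\cap T)$.
\end{proof}

The sets $\emptyset$ and $[n]$ are always saturated. Write $j\preceq i$ if every saturated set containing $i$ contains $j$. The \emph{blocks} are the equivalence classes of this preorder, and $P_f$ is the induced poset. By Lemma~\ref{lem-lattice}, the saturated sets are exactly the unions of the order ideals of $P_f$. Moreover, if $S$ and $S\cup C$ are saturated and the block $C$ is not contained in $S$, then $b_C:=b(S\cup C)-b(S)$ does not depend on $S$. It is positive by \eqref{e-b}, since $\pi(i)>i$. This proves the claims made before Theorem~\ref{thm-1}.

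In particular, $m\in\N^n$ is admissible if and only if it is constant on blocks and weakly order-reversing on $P_f$. In that case $b(m)=\sum_Cb_Cm_C$.

\section{A splitting formula and a recursion}\label{sec-split}

For $p\in\wt I$, let $p^+$ be the next larger element of $\wt I$. The splitting formula separates off the contribution of the first letter of $L^I_p$.

\begin{lem}\label{lem-split}
For $p\in\wt I$ and $M\geq0$,
\begin{equation}\label{e-split}
h_M(L^I_p)=u_p^M\prod_{j\in\wt I,\ j>p}\frac1{1-x_pu_j}-\sum_{e\geq1}x_p^e\,h_{M+e}(L^I_{p^+}).
\end{equation}
\end{lem}

\begin{proof}
The first term on the right is $\sum_{r\geq0}u_p^{M-r}h_r(L^I_{p^+})$. The summands with $r\leq M$ add up to $h_M(L^I_p)$, and the others are those with $r=M+e$.
\end{proof}

The next lemma plays the role of the recursion in \cite[Section 4]{zhou}.

\begin{lem}\label{lem-rec}
Let $|I|\geq2$ and $p\in\wt I$, and put $I'=I\setminus\{\bar p\}$. Let $g$ be a regular series in $q$ and the $u_i$, $i\in I$. Let $w=q^d\prod_{i\in I}x_i^{m_i}$, and let $M\in\N$ satisfy $M\geq m_i$ for all $i\in I$. Then
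\begin{equation}\label{e-rec}
\CT\ w\,h_M(L^I_p)\,g\,\mu_I=\CT\ w\,u_p^M\,\big(g|_{u_{\bar p}=0}\big)\,\mu_{I'}.
\end{equation}
The right-hand side is zero if $m_{\bar p}<M$.
\end{lem}

\begin{proof}
If $m_{\bar p}<M$, every term of the series on the right contains a positive power of $u_{\bar p}$. This gives the last claim.

Fix $I$ and $g$, and let $\Phi(w,p,M)$ be the left-hand side of \eqref{e-rec} minus the right-hand side. Substitute \eqref{e-split} into the left-hand side. The product in the first term of \eqref{e-split} cancels the $\bar p$th row of $\mu_I$. The remaining rows contain no negative power of $u_{\bar p}$, and neither do $g$ and $wu_p^M$. So in taking the constant term we may set $u_{\bar p}=0$ in $g$ and in the remaining rows, which turns these rows into $\mu_{I'}$. Hence the first term of \eqref{e-split} contributes exactly the right-hand side of \eqref{e-rec}.

The other terms are left-hand sides of \eqref{e-rec} for the triples $(wx_p^e,p^+,M+e)$, and these triples satisfy the hypotheses of the lemma. Since $|I|\geq2$ we have $p^+\not\equiv p$, so the exponent of $x_{\overline{p^+}}$ in $wx_p^e$ is at most $M<M+e$. The right-hand sides for these triples are therefore zero, and
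\begin{equation}\label{e-iter}
\Phi(w,p,M)=-\sum_{e\geq1}\Phi(wx_p^e,p^+,M+e).
\end{equation}
Let $\gamma$ be a lower bound for the heights in $g$. All terms of $\Phi(w,p,M)$ have height at least $\hgt(wu_p^M)+\gamma$, and
\[
\hgt\big(wx_p^eu_{p^+}^{M+e}\big)=\hgt(wu_p^M)+(M+e)(p^+-p)\geq\hgt(wu_p^M)+1 .
\]
Applying \eqref{e-iter} $N$ times shows that all terms of $\Phi(w,p,M)$ have height at least $\hgt(wu_p^M)+\gamma+N$. Since $N$ is arbitrary, $\Phi(w,p,M)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-1}}\label{sec-proof}

We first iterate the recursion. Write $x^m=x_1^{m_1}\cdots x_n^{m_n}$.

\begin{prop}\label{prop-diag}
For $m\in\N^n$,
\begin{equation}\label{e-diag}
\CT\ x^m\mu\prod_{i=1}^nh_{m_i}(L_{f(i)})=
\begin{cases}
\displaystyle q^{b(m)}\frac{(q)_\infty}{(q)_{\min m}}&\text{if $m$ is admissible,}\\[3mm]
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
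Order the cars as $i_1,\dots,i_n$ with $m_{i_1}\geq\cdots\geq m_{i_n}$, and park them in this order. Let $I_s\subseteq[n]$ be the set of spots still free after $s$ cars have parked, and put
\[
w_s:=x^m\prod_{r\leq s}u_{\pi(i_r)}^{m_{i_r}}.
\]
Say that step $r$ is \emph{good} if $m_{\overline{\pi(i_r)}}=m_{i_r}$. We claim that if $s\leq n-1$ and the first $s$ steps are good, then the left-hand side of \eqref{e-diag} equals
\begin{equation}\label{e-step}
\CT\ w_s\,\mu_{I_s}\prod_{r>s}h_{m_{i_r}}\big(L^{I_s}_{f(i_r)}\big).
\end{equation}
This is clear for $s=0$. Suppose that it holds for some $s\leq n-2$. As the first $s$ steps are good, $w_s$ is a power of $q$ times $\prod_{j\in I_s}x_j^{m_j}$, and the exponents $m_j$ ($j\in I_s$) are a rearrangement of $m_{i_{s+1}},\dots,m_{i_n}$. In particular they are at most $M:=m_{i_{s+1}}$. By the parking rule, $L^{I_s}_{f(i_{s+1})}=L^{I_s}_p$ with $p=\pi(i_{s+1})$. Apply Lemma~\ref{lem-rec}, taking for $g$ the product of the factors with $r>s+1$. Setting $u_{\bar p}=0$ turns each alphabet $L^{I_s}_{j}$ into $L^{I_{s+1}}_{j}$. So we obtain \eqref{e-step} for $s+1$ if step $s+1$ is good, and zero otherwise.

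If the first $n-1$ steps are good, then so is the last one, and by \eqref{e-one} the expression \eqref{e-step} for $s=n-1$ equals $w_n(q)_\infty/(q)_{\min m}$.

For each $l$, the cars of $S_l(m)$ park before all the others. So by Lemma~\ref{lem-park} all steps are good if and only if $m$ is admissible. In that case \eqref{e-b} gives
\[
w_n=\prod_{l\geq1}\ \prod_{i\in S_l(m)}x_iu_{\pi(i)}=\prod_{l\geq1}q^{b(S_l(m))}=q^{b(m)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Each row of $D_f$ is a row of $\mu$ with its tail removed. Hence
\begin{equation}\label{e-expand}
D_f=\mu\prod_{i=1}^n\prod_{j\geq f(i)}\frac1{1-x_iu_j}
=\sum_{m\in\N^n}x^m\mu\prod_{i=1}^nh_{m_i}(L_{f(i)}).
\end{equation}
The sum converges as a series because $f(i)>i$. By Proposition~\ref{prop-diag},
\[
\CT D_f=(q)_\infty\sum_{m\ \mathrm{admissible}}\frac{q^{b(m)}}{(q)_{\min m}}.
\]
Every admissible $m$ is uniquely $m'+(r,\dots,r)$ with $r\in\N$, $m'$ admissible and $\min m'=0$, and then $b(m)=b(m')+Ar$. By Euler's identity $\sum_{r\geq0}z^r/(q)_r=1/(z)_\infty$,
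\[
(q)_\infty\sum_{r\geq0}\frac{q^{Ar}}{(q)_r}=\frac{(q)_\infty}{(q^A)_\infty}=(q)_{A-1}=(q)_A\sum_{r\geq0}q^{Ar}.
\]
Therefore $\CT D_f=(q)_A\sum_{m\ \mathrm{admissible}}q^{b(m)}$. By the last paragraph of Section~\ref{sec-park}, this is \eqref{e-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1}]
If $f$ is bijective, every car finds its preferred spot free, so $\pi=f$. By Lemma~\ref{lem-park} the saturated sets are the unions of cycles, and the weights are as stated. Thus $P_f$ is an antichain, and the sum in \eqref{e-main} is a product of geometric series.
\end{proof}

\section{Proof of Theorem~\ref{thm-2}}\label{sec-coh}

We lift Lemmas~\ref{lem-split} and~\ref{lem-rec} to modules. The splitting formula becomes a short exact sequence, which is the first step of a Grothendieck--Cousin complex in the sense of Kempf \cite{kempf}.

For nonempty $I\subseteq[n]$, define $\fn_I$ in the same way as $\fn$, using only the $e_j$ with $j\in\wt I$. Let $E_{ji}$ be the $\C[z,z^{-1}]$-linear map that sends $e_i$ to $e_j$ and kills $e_l$ for $l\not\equiv i$. Then $\fn_I$ consists of the traceless linear combinations of the $E_{ji}$ with $i<j$ in $\wt I$. The weight $x_j/x_i$ of such an $E_{ji}$ has negative height.

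All modules below are graded by weights, with finite total dimension below any given height. Cohomology is computed from the cochains $\Lambda^k\fn_I^*\otimes N$, where $\fn_I^*$ is the graded dual, and a subscript $\omega$ denotes the part of weight $\omega$. Each weight space of the cochain complex is finite-dimensional. The alternating sum of the characters of the $\Lambda^k\fn_I^*$ is $\mu_I/(q)_\infty$. Together with \eqref{e-expand}, this gives the Euler characteristic stated in the introduction.

Let $\xi_j$ be the coordinate dual to $e_j$, with weight $u_j$. Let $R^M_{I,p}$ be the space of homogeneous polynomials of degree $M$ in the $\xi_j$ with $j\in\wt I$ and $j\geq p$. It is an $\fn_I$-module with character $h_M(L^I_p)$.

\begin{lem}\label{lem-coh}
Let $|I|\geq2$ and $p\in\wt I$, and put $I'=I\setminus\{\bar p\}$. Let $N$ be an $\fn_I$-module whose character is regular, and let $N'$ be the $\fn_{I'}$-module spanned by the weight vectors of degree zero in $u_{\bar p}$. Let $\omega=q^d\prod_{i\in I}u_i^{m_i}$, and let $M\in\N$ satisfy $M\geq m_i$ for all $i\in I$. Then for all $k$,
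\begin{equation}\label{e-coh}
H^k\big(\fn_I,R^M_{I,p}\otimes N\big)_\omega\cong H^k(\fn_{I'},N')_{\omega/u_p^M}.
\end{equation}
The right-hand side is zero if $m_{\bar p}<M$.
\end{lem}

\begin{proof}
The last claim holds because no weight of the cochains on the right involves $u_{\bar p}$.

Let $F$ be the part of degree $M$ of $\C[\xi_p^{-1},\xi_j\mid j\in\wt I,\ j\geq p]$. The algebra $\fn_I$ acts on $F$ by derivations and kills $\xi_p$. The character of $F$ is the first term on the right of \eqref{e-split}. We first show that \eqref{e-coh} holds with $F$ in place of $R^M_{I,p}$.

Let $\fs=\{X\in\fn_I\mid Xe_p=0\}$. For $l\in\wt I$ with $l>p$, put
\[
X_l:=\begin{cases}E_{lp}&\text{if $l\not\equiv p$,}\\ E_{lp}-E_{l-p+p^+,\,p^+}&\text{if $l\equiv p$.}\end{cases}
\]
Then $X_l\in\fn_I$ and $X_le_p=e_l$, so the $X_l$ form a basis of $\fn_I/\fs$. On $F$ we have $X_l\xi_l=-\xi_p$, and $X_l\xi_j=0$ for $j<l$. If $l>p$ is the largest index such that $\xi_l$ occurs in $\phi\in F$, then $X_l\phi=-\xi_p\,\partial\phi/\partial\xi_l\neq0$. Hence the only $\fn_I$-invariants in $F$ are the multiples of $\xi_p^M$.

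Evaluation at $e_p$ is a homomorphism of $\fs$-modules from $F$ to the trivial module $\C$, placed in weight $u_p^M$. It induces a homomorphism of $\fn_I$-modules from $F$ to the graded coinduced module $\operatorname{Coind}_{\fs}^{\fn_I}\C$. If the kernel were nonzero, a weight vector of least height in it would be invariant, and hence a multiple of $\xi_p^M$. But $\xi_p^M$ does not vanish at $e_p$. So the map is injective. By the Poincar\'e--Birkhoff--Witt theorem the two modules have the same character, so it is an isomorphism. Shapiro's lemma now gives
\[
H^k(\fn_I,F\otimes N)_\omega\cong H^k(\fs,N)_{\omega/u_p^M}.
\]
The weights of $\fs^*$ are of the form $x_iu_j$ with $i\not\equiv p$. Thus all weights of $\Lambda^k\fs^*\otimes N$ have nonnegative degree in $u_{\bar p}$, and the part of degree zero is the complex $\Lambda^k\fn_{I'}^*\otimes N'$. The weight $\omega/u_p^M$ has degree $m_{\bar p}-M\leq0$ in $u_{\bar p}$. Hence
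\begin{equation}\label{e-F}
H^k(\fn_I,F\otimes N)_\omega\cong H^k(\fn_{I'},N')_{\omega/u_p^M}.
\end{equation}

We now fix $I$ and $N$ and prove \eqref{e-coh} by induction on $\hgt(\omega/u_p^M)$. If this is smaller than all heights in $N$, both sides are zero. In general, consider
\[
0\longrightarrow R^M_{I,p}\longrightarrow F\longrightarrow Q\longrightarrow0 .
\]
The order of the pole in $\xi_p$ filters $Q$ by submodules, with quotients $\xi_p^{-e}R^{M+e}_{I,p^+}$ for $e\geq1$. Only finitely many of these contribute to the cochains of weight $\omega$. The cohomology of weight $\omega$ of the $e$th quotient, tensored with $N$, is
\[
H^*\big(\fn_I,R^{M+e}_{I,p^+}\otimes N\big)_{\omega u_p^e}.
\]
The triple $(\omega u_p^e,p^+,M+e)$ satisfies the hypotheses of the lemma, and
\[
\hgt\big(\omega u_p^e/u_{p^+}^{M+e}\big)=\hgt(\omega/u_p^M)-(M+e)(p^+-p)<\hgt(\omega/u_p^M).
\]
The exponent of $u_{\overline{p^+}}$ in $\omega u_p^e$ is smaller than $M+e$, so this cohomology vanishes by induction. Therefore $H^*(\fn_I,Q\otimes N)_\omega=0$. The long exact sequence and \eqref{e-F} give \eqref{e-coh}.
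\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
The part of $H^k_f$ of weight $q^dt_1^{m_1}\cdots t_n^{m_n}$ is
\[
H^k\Big(\fn,\ \bigotimes_{i=1}^nR^{m_i}_{[n],f(i)}\Big)_{q^d/x^m}.
\]
We repeat the proof of Proposition~\ref{prop-diag}, with Lemma~\ref{lem-coh} in place of Lemma~\ref{lem-rec}. After $s\leq n-1$ good steps, the above space is isomorphic to
\[
H^k\Big(\fn_{I_s},\ \bigotimes_{r>s}R^{m_{i_r}}_{I_s,f(i_r)}\Big)_{q^d/w_s},
\]
and it is zero if one of the steps is not good. For $s=n-1$ the Lie algebra $\fn_{I_s}$ is zero, so only $k=0$ remains. By \eqref{e-one} the dimension is then the coefficient of $q^d$ in $w_n/(q)_{\min m}=q^{b(m)}/(q)_{\min m}$. This proves the vanishing and \eqref{e-hilb}.

Let $f$ be bijective, and write $t_C=\prod_{i\in C}t_i$ and $T=t_1\cdots t_n$. Summing over $\min m$ as in Section~\ref{sec-proof} turns \eqref{e-hilb} into
\begin{equation}\label{e-free}
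\frac1{(q^{A+1}T)_\infty\prod_C(1-q^{b_C}t_C)}.
\end{equation}
Each $\xi^{(i)}_{f(i)}$ is $\fn$-invariant, and the product over a cycle $C$ has weight $q^{b_C}t_C$. The coefficient of $z^d$ in $\det(v_1,\dots,v_n)$, taken in the basis $e_1,\dots,e_n$, is invariant because $\fn$ is traceless, and it has weight $q^dT$. So the proposed generators lie in $H^0_f$. On the vectors $v_i=\phi_i(z)e_{f(i)}$ with $\phi_i\in\C[z]$, they become $\prod_{i\in C}\phi_i(0)$ and, up to sign, the coefficients of $z,z^2,\dots$ in $\phi_1\cdots\phi_n$. These are algebraically independent. The ring they generate therefore has Hilbert series \eqref{e-free}, and so it is all of $H^0_f$.
\end{proof}

\section{Examples}\label{sec-ex}

We begin with a multi-component identity. Split $[n]$ into consecutive intervals of sizes $n_1,\dots,n_s$, write $i\sim j$ if $i$ and $j$ lie in the same interval, and put $N=\max(n_1,\dots,n_s)$. Let $S_l$ consist of the first $l$ elements of each interval, or the whole interval if it has fewer than $l$ elements. Write $a(S)=\sum_{i\in S}a_i$.

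\begin{cor}\label{cor-BF}
For all $a\in\N^n$,
\[
\CT_x\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i+\chi(i\sim j)}(qx_j/x_i)_{a_j}
=\frac{(q)_{|a|+N}}{(q)_{a_1}\cdots(q)_{a_n}}\prod_{l=1}^N\frac1{1-q^{a(S_l)+l}}.
\]
\end{cor}

\begin{proof}
In \eqref{e-Dysonform}, let $i+k_i-1$ be the last element of the interval containing $i$. For $j\in[n]$ we then have
\[
c_S(j)=a(S)+\#\{i\in S\mid i\sim j,\ i\leq j\}.
\]
So $b(S)=a(S)+l$, where $l$ is the largest number of elements of $S$ in one interval, and $S$ is saturated if and only if $S=S_l$. Thus $P_f$ is a chain and $A=|a|+N$, and \eqref{e-main} gives the result.
\end{proof}

Suppose that all $a_i=k$. Then the product in Corollary~\ref{cor-BF} is $\prod_{i<j,\,i\sim j}(1-x_i/x_j)$ times a function that is symmetric within each interval. By Macdonald's formula for the Poincar\'e polynomial \cite{mac72}, inserting $\prod_{i<j,\,i\sim j}(1-\tau x_j/x_i)$ multiplies the constant term by $\prod_{r=1}^s(\tau;\tau)_{n_r}/(1-\tau)^{n_r}$, where $(\tau;\tau)_m=(1-\tau)\cdots(1-\tau^m)$. For $\tau=q^{k+1}$ this evaluates the multi-component constant term of Baker and Forrester \cite{BF} without its Morris factors. We do not claim this equal-parameter case as new; see \cite{KNPV} for two components and \cite{HJZ2} for recent developments. The Morris factors are not covered by Theorem~\ref{thm-1}.

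Next we take $P_f$ to be a forest. Choose $1\leq p_j\leq j$ for each $j\in[n]$, and define recursively $r_j:=\min\big(\{j\}\cup\{r_i\mid p_j\leq i<j\}\big)$.

\begin{cor}\label{cor-forest}
For positive integers $a_1,\dots,a_n$,
\[
\CT_x\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j-\chi(i\geq p_j)}
=\frac{(q)_{|a|}}{(q)_{a_1}\cdots(q)_{a_n}}\prod_{j=1}^n\frac{1-q^{a_j}}{1-q^{a_{r_j}+\cdots+a_j}}.
\]
\end{cor}

\begin{proof}
Take $f(j)=na_j+p_j$. Then $D_f$ is the product on the left times $\prod_j(q)_{a_j-1}$. Parking the cars in increasing order shows that $S$ is saturated if and only if $j\in S$ implies $\{p_j,\dots,j\}\subseteq S$, and that then $\pi(j)=j+na_j$. So the blocks are the singletons, $b_{\{j\}}=a_j$, and the order ideal generated by $j$ is $\{r_j,\dots,j\}$. Any two of these intervals are nested or disjoint. Hence every order-reversing map is, in a unique way, a nonnegative integer combination of their indicator functions, and the sum in \eqref{e-main} is $\prod_j(1-q^{a_{r_j}+\cdots+a_j})^{-1}$.
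\end{proof}

The choices $p_j\in\{1,j\}$ give an identity of Bressoud and Goulden \cite[Theorem 2.5]{BG}. For general $p_j$, the same constant term is expressed in \cite{KLW} as a sum over $\mathfrak S_n$.

For an example that is not of the above kinds, let $n=4$ and $(f(1),\dots,f(4))=(3,5,5,7)$. The blocks are $\{1,3\}$, $\{2\}$ and $\{4\}$, all of weight $1$, and the first lies below the other two. There are two linear extensions, and \eqref{e-finite} gives
\[
\CT_x\Big(1-\frac{x_1}{x_2}\Big)\Big(1-\frac{x_2}{x_3}\Big)\Big(1-\frac{x_2}{x_4}\Big)\Big(1-\frac{x_3}{x_4}\Big)\Big(1-\frac{qx_4}{x_1}\Big)\Big(1-\frac{qx_4}{x_2}\Big)=1+q^2,
\]
which is easily confirmed by hand. In general there is no restriction on the poset.

\begin{prop}\label{prop-univ}
Every nonempty finite poset $P$ is isomorphic to $P_f$ for some $n$ and some arc function $f$.
\end{prop}

\begin{proof}
Lay out a row of spots coloured by elements of $P$: one spot for each element, and for each relation $C<C'$ a pair of adjacent spots coloured $C$ and $C'$ in this order. Let $n$ be the number of spots, and let $w\in\mathfrak S_n$ have the colour classes as its cycles. Put $f(i)=w(i)+2n-1$ if $w(i)$ is the second spot of a pair, and $f(i)=w(i)+2n$ otherwise. Park the cars colour by colour, following a linear extension of $P$. If $S$ is the union of an order ideal, each car $i\in S$ parks at $w(i)+2n$, so $S$ is saturated.

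Conversely, let $S$ be saturated. We show by induction on the colour that each colour class is contained in $S$ or disjoint from it, and that each car $i\in S$ parks at $w(i)+2n$. The spot $w(i)+2n$ is free when $i$ moves. If $i$ prefers the preceding spot, of a lower colour $C$, then that spot is occupied in the end and so lies in $\wt S$. By induction the class $C$ lies in $S$, and the spot is already taken when $i$ moves. So $i$ parks at $w(i)+2n$ in either case, and $w(i)\in S$. This completes the induction. It also shows that whenever $S$ contains a colour class, it contains all lower ones.
\end{proof}

Letting $q\to1$ in \eqref{e-Dysonform} and \eqref{e-finite} extends Dyson's original identity. The sum in \eqref{e-finite} has a pole of order exactly $r=|P_f|$ at $q=1$, and $(q)_A/\prod_i(q)_{a_i}$ has a zero of order $A-|a|$. Their product is a polynomial, so $r\leq A-|a|$. With indices read modulo $n$, we obtain
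\[
\CT_x\prod_{i\neq j}\Big(1-\frac{x_i}{x_j}\Big)^{a_i}\prod_{i=1}^n\prod_{d=1}^{k_i-1}\Big(1-\frac{x_i}{x_{i+d}}\Big)
=\chi\big(r=A-|a|\big)\,\frac{A!}{a_1!\cdots a_n!}\sum_\sigma\frac1{B_1\cdots B_r}.
\]
So this constant term is never negative, and whether it vanishes does not depend on $a$.

We close by observing that Kadell's orthogonality persists for all juggling patterns. Let $X_f:=\{x_i\mid i\leq0<f(i)\}$. For $f(i)=i+na_i$ this is $q$ times the alphabet $x^{(a)}$ of \cite{kadell,zhou}, and the next result then contains the vanishing part of Kadell's relation.

\begin{prop}\label{prop-orth}
Let $f$ be a bijective arc function and $g$ a polynomial in $x$. If $v\in\Z^n$ and $r\in\N$ satisfy $r>v_i$ for all $i$, then $\CT_x x^{-v}h_r(X_f)\,g\,D_f=0$.
\end{prop}

\begin{proof}
Let $J=\{i\mid i\leq0<f(i)\}$. By partial fractions,
\[
h_r(X_f)\,D_f=\sum_{l\in J}\frac{x_l^r\,D_f}{\prod_{i\in J\setminus\{l\}}(1-x_i/x_l)}.
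\]
Fix $l$. The factors of the denominator with $i\equiv l$ are nonzero scalars. Each of the others divides $D_f$, because $i<l<f(i)$ or $l<i<f(l)$, and they are pairwise coprime. So the $l$th summand is a Laurent polynomial in $x$.

Among the integers $i\equiv l$, let $\alpha$ be the number with $i\leq0<f(i)$ and $\beta$ the number with $i\leq l<f(i)$. Then $\alpha\leq\lceil(f(l)-l)/n\rceil=\beta$. Since $f$ is bijective, $c_{[n]}(0)=c_{[n]}(l)=A$. Hence the lowest exponent of $x_{\bar l}$ is $-(A-\beta)$ in $D_f$ and $-(A-\alpha)$ in the denominator. In the $l$th summand it is therefore $r+\beta-\alpha>v_{\bar l}$, so this summand contributes nothing to the constant term.
\end{proof}

\end{document}
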